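\documentclass[a4paper]{amsart}
\usepackage{hyperref,enumerate}
\usepackage{amsmath,amssymb,microtype}

\title{The word problem for Higman's group is in NC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\NC}{\mathsf{NC}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tow}{\mathsf{tow}}

\begin{document}

\begin{abstract}
Higman's group is the classical example of an infinite finitely presented group without non-trivial finite quotients. Solving its word problem involves integers of non-elementary size. Diekert, Laun, and Ushakov showed that polynomial time nevertheless suffices. We prove that the problem belongs to uniform $\TC^4$, and hence can be solved in polylogarithmic parallel time and in polylogarithmic space. The main step is a geometric result: the distortion of the two natural free subgroups of Higman's group is bounded by a tower of exponentials of height $\Oh(\log^3 n)$. We obtain the same bound for the Dehn function.
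\end{abstract}

\maketitle

\section{Introduction}

In \cite{Hig51}, Higman introduced the group
\[
H = \langle a_1,a_2,a_3,a_4 \mid a_{i+1} a_i a_{i+1}^{-1} = a_i^2 \ (i \in \Z/4\Z) \rangle
\]
and used it to construct the first finitely generated infinite simple group. A word of length $n$ can represent a power $a_1^x$ in which $x$ is a tower of exponentials of height about $\log n$. For this reason $H$, along with the Baumslag group $\langle a,b \mid (bab^{-1}) a (bab^{-1})^{-1} = a^2 \rangle$, was long a candidate for a natural group with a very hard word problem. The following results are known.
\begin{itemize}
\item The word problem is in logspace for finitely generated linear groups of characteristic zero \cite{LiZa77}. For hyperbolic groups it is in $\NC^2$ \cite{Cai92} and even in $\mathsf{LogCFL}$ \cite{Loh05}. Higman's group is neither linear nor hyperbolic.
\item The Dehn function of the Baumslag group is a tower of logarithmic height \cite{Pla04}. Its word problem can still be solved in polynomial time, using a compressed representation of integers called power circuits \cite{MUW11}.
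\item With power circuits, the word problem for $H$ can be solved in time $\Oh(n^6)$ \cite{DLU12}. Laun extended the polynomial bound to generalized Higman groups \cite{Lau14}.
\item Mattes and Wei{\ss} showed that the word problem for the Baumslag group is in $\TC^2$ \cite{MW21}, and later improved this to $\TC^1$ \cite{MW22}. Their algorithms need power circuits of small depth, since comparing arbitrary power circuits is $\mathsf{P}$-complete \cite{MW21}.
\end{itemize}
It has remained open whether the word problem for $H$ also has an efficient parallel algorithm, that is, whether it belongs to $\NC$. Our first main result, Theorem~\ref{thm-wp}, gives a positive answer: the problem is in uniform $\TC^4$.

There is an obstacle that does not arise for the Baumslag group. The group $H$ acts on a CAT(0) square complex that contains flat planes \cite{Mar17}, and computations in flat regions look inherently sequential. For $x,y>0$ we have
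\[
a_i^x a_{i+1}^{-y} = a_{i+1}^{-y} a_i^{2^y x} \quad\text{and}\quad a_i^x a_{i-1}^{-y} = a_{i-1}^{-2^x y} a_i^x .
\]
With these rules one can move the two halves of the word $(a_1a_3)^n (a_2^{-1}a_4^{-1})^n$ past each other. This fills an $n \times n$ grid, and the exponents become towers of height $\Omega(n)$.

We show that such deep grids are never needed to solve the word problem. This rests on our second main result, Theorem~\ref{thm-dist}: the distortion of the free subgroup $\langle a_1,a_3\rangle$ and the Dehn function of $H$ are bounded by a tower of height $\Oh(\log^3 n)$. The idea is that a huge power of two in a vanishing sum must be matched by a second one. Each match forces a further vanishing sum over a shorter interval, and this can only be repeated polylogarithmically often.

Some parts of the algorithm follow earlier work. Merging reduced words along a balanced binary tree is the strategy of \cite{Cai92,MW21}. The arithmetic in Section~\ref{sec-tc} is a variant of the parallel reduction of power circuits in \cite{MW21,MW22}. Controlling the size of the data by a weight that never increases goes back to \cite{DLU12}.

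\section{General notations}

Logarithms are to base $2$. Let $\exp^0(N)=N$, $\exp^{k+1}(N)=2^{\exp^k(N)}$ and $\tow(k)=\exp^k(1)$. For $x \in \Z$ let $\lambda(x)=\log\max(1,|x|)$. If a group $G$ comes with a generating set, then $|g|_G$ is the word length of $g \in G$.

Consider an amalgamated product $A *_C B$. A \emph{reduced form} is either a single element of $C$, or a product $g_1 \cdots g_k$ with $k \ge 1$ whose factors lie alternately in $A \setminus C$ and $B \setminus C$. A product of the second kind does not belong to $C$. The Bass--Serre tree has an edge $\varepsilon$ with stabilizer $C$, whose ends have the stabilizers $A$ and $B$. For a reduced form $g=g_1\cdots g_k$, the geodesic from $\varepsilon$ to $g\varepsilon$ consists of the edges $g_1 \cdots g_i \varepsilon$ for $0 \le i \le k$; see \cite{Ser80}.

\section{Higman's group}

\subsection{Amalgamated products}

We recall the structure of $H$ from \cite{Hig51,Ser80}. The subgroup $B_i=\langle a_i,a_{i+1}\rangle$ is the group $\Z[1/2]\rtimes \Z$, where
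\[
(r,m)(r',m')=(r+2^m r',m+m'), \qquad a_i=(1,0), \qquad a_{i+1}=(0,1).
\]
We call $a_i$ the \emph{base} generator and $a_{i+1}$ the \emph{top} generator of $B_i$. Let
\[
K=\langle a_1,a_2,a_3\rangle = B_1 *_{\langle a_2\rangle} B_2, \qquad K'=\langle a_3,a_4,a_1\rangle = B_3 *_{\langle a_4\rangle} B_4 .
\]
Then $F=\langle a_1,a_3\rangle$ is free of rank two and $H=K *_F K'$. The map $a_i \mapsto a_{i+1}$ is an automorphism of $H$, and its square exchanges $K$ and $K'$.

Every $h \in F$ is an alternating product of non-trivial powers of $a_1$ and $a_3$, its \emph{syllables}. For $h \ne 1$ they give a reduced form of $h$, both in $K$ and in $K'$. Inside $K$, only a bounded number of exponentials can occur:

\begin{lemma} \label{lem-K}
There is a constant $\kappa$ such that the following holds for all $N \ge 2$, $N'=\exp^\kappa(N)$, and $g,g' \in K$ with $|g|_K,|g'|_K \le N$.
\begin{enumerate}[(a)]
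\item The element $g$ has a reduced form with at most $N$ factors, each of length at most $N'$.
\item If $g=(r,m)$ lies in $B_1$ or $B_2$, then $m$ and the numerator and denominator of $r$ have absolute value at most $N'$.
\item If $h \in F \cap g \langle a_2\rangle g'$, then $|h|_F \le N'$.
\item Every word of length at most $N$ that is trivial in $K$ has area at most $N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Killing $a_1$ defines a retraction $\pi \colon K \to B_2$. Hence $|a_2^x|_K \le N$ implies $|x| \le N2^N$. Split a word of length at most $N$ into blocks over the generators of $B_1$ or of $B_2$. As long as possible, replace a block that lies in $\langle a_2\rangle$ by a power of $a_2$ and merge it with its neighbours. Every block is equal in $K$ to a factor of the original word, so all blocks have length at most $N^2 2^N$. This proves (a) and (b). It also proves (d), because $B_i$ has an exponential Dehn function.

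For (c) let $h=g a_2^x g'$. Then $\pi(h)=a_3^m$, and $|m| \le 2N$ by considering the exponent sum of $a_3$. Thus $a_2^x=\pi(g^{-1}hg'^{-1})$ has length at most $4N$, which bounds $|h|_K$ by $6N$. Let $g_1 \cdots g_k$ be a reduced form of $h$ as in (a). The product of the first $i$ syllables of $h$ lies in $F \cap g_1\cdots g_i \langle a_2\rangle$, so the same argument bounds its length in $K$. This bounds the length in $K$ of every syllable, and (b) then bounds its exponent.
\end{proof}

\subsection{The square complex} \label{sec-complex}

Let $X$ be the square complex whose squares are the elements $g \in H$, whose edges of \emph{type} $i$ are the cosets $g\langle a_i\rangle$, and whose vertices of type $i$ are the cosets $gB_i$. The edge $g\langle a_i\rangle$ is a side of the square $g$ and joins $gB_{i-1}$ to $gB_i$. The complex $X$ is CAT(0), see \cite{Mar17}.

An edge is \emph{odd} or \emph{even} according to its type. Opposite sides of a square have the same parity, so hyperplanes have a parity too, and crossing hyperplanes have different parities. The squares met by an odd hyperplane form a coset $gF$. The hyperplane itself is a copy of the Bass--Serre tree of $F=\langle a_1\rangle * \langle a_3\rangle$, with these squares as edges. The same holds for even hyperplanes and $\langle a_2,a_4\rangle$.

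All paths in $X$ will be edge paths. We use the following standard facts about CAT(0) cube complexes, see \cite{Sag95}.
\begin{itemize}
\item A path is geodesic if and only if it crosses no hyperplane twice.
\item Order the hyperplanes that separate a vertex $A$ from a vertex $B$ by putting $c<s$ if $c$ separates $A$ from $s$. Two of them are incomparable if and only if they cross. The geodesics from $A$ to $B$ correspond bijectively to the linear extensions of this order.
\item Two edges with a common vertex span a square if their hyperplanes cross.
\end{itemize}
In $X$, the odd hyperplanes between $A$ and $B$ form a chain, and so do the even ones. Suppose that $D$ consecutive members of the first chain all cross $D$ consecutive members of the second. Then the $D^2$ squares in which they cross form a $D \times D$ \emph{grid}.

\section{Threshold circuits and sums of powers of two} \label{sec-tc}

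The class $\TC^k$ consists of the problems solved by circuits of polynomial size and depth $\Oh(\log^k n)$ with unbounded fan-in Boolean and majority gates. All our circuit families are logspace uniform. We have $\TC^k \subseteq \NC^{k+1} \subseteq \mathsf{DSPACE}(\log^{k+1} n)$. Counting, sorting and iterated addition of binary numbers are in $\TC^0$, see \cite{Vol99}.

Fix an input length $n$ and an integer $b=\Oh(\log n)$. A \emph{pool} is a list of polynomially many integers, called exponents, that starts with $0$. A \emph{sum} is a formal expression $\pm 2^{e_1} \pm \cdots \pm 2^{e_k}$, where the $e_i$ are pointers into the pool. Its \emph{weight} is $k$, and its value lies in $\Z[1/2]$. Each exponent is itself stored as a sum over earlier exponents. With the pool we store a \emph{table}, which contains for all exponents $e,e'$ the number $\max(-b,\min(b,e-e'))$.

\begin{lemma}[cf.~\cite{MW21}] \label{lem-arith}
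Given a pool with its table and a sum of weight less than $2^b$, one can determine in $\TC^0$ the sign of the sum and whether it is an integer.
\end{lemma}

\begin{proof}
Sort the exponents using the table, and cut the sorted list into blocks at all gaps of size at least $b$. Consider a block with least exponent $e$. Its contribution to the sum is an integer multiple of $2^e$, while all lower blocks together contribute less than $2^e$ in absolute value. Hence the sign of the sum is the sign of the highest non-zero contribution. Moreover, the sum is an integer if and only if the block of $0$ contributes an integer and every lower block contributes zero.

Both criteria are unaffected if we keep $0$ fixed and shrink all gaps between blocks to exactly $b$. The new exponents are polynomially bounded and can be computed from the table. The sum can then be evaluated in binary.
\end{proof}

Suppose that we append polynomially many new exponents, given by integer-valued sums over the current pool. To extend the table, we determine the signs of $e-e'-i$ for $-b \le i \le b$. By Lemma~\ref{lem-arith} this is possible in $\TC^0$, provided that all exponents have weight less than $(2^b-b)/2$. A \emph{round} is a $\TC^0$ computation followed by one such extension of the pool.

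Sums are added by concatenation. To multiply a sum by $2^z$, where $z$ is an integer-valued sum, we replace each of its exponents $e$ by a new exponent $e+z$. This does not change its weight. We represent $(r,m) \in B_i$ by two sums, and its weight is their total weight. Inversion in $B_i$ then preserves the weight, and multiplication adds the weights. Finally, a recurrence
\begin{equation} \label{eq-rec}
z_0=0, \qquad z_l=\delta_l 2^{\mu_l} z_{l-1}+\rho_l \qquad (\delta_l \in \{0,1\},\ \mu_l \in \Z)
\end{equation}
can be solved for all $l$ in $\Oh(1)$ rounds, because $z_l=\sum_{i \le l} \delta_{i+1}\cdots\delta_l\, 2^{\mu_{i+1}+\cdots+\mu_l}\rho_i$. The weight of $z_l$ is at most the total weight of $\rho_1,\ldots,\rho_l$.

\section{Distortion in Higman's group}

This section is devoted to the following result.

\begin{theorem} \label{thm-dist}
If $h \in F$ and $|h|_H \le n$, then $|h|_F \le \tow(\Oh(\log^3 n))$. The Dehn function of $H$ is also bounded by $\tow(\Oh(\log^3 n))$.
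\end{theorem}

For the distortion, a height of $\log n - \Oh(1)$ is necessary. Indeed, let $w_{i,0}=a_i$ and $w_{i,k+1}=w_{i+1,k}\, a_i\, w_{i+1,k}^{-1}$. Then $w_{i,k}$ has length $2^{k+1}-1$ and represents $a_i^{\tow(k)}$.

\subsection{A single cancellation}

A \emph{row} is a map $y \colon \Z \to \Z$ whose support is a finite, possibly empty, interval. Its arguments are called \emph{columns}. The row represents the element of $F$ whose syllables, in the order of the columns $\sigma$, are $a_1^{y(\sigma)}$ for even $\sigma$ and $a_3^{y(\sigma)}$ for odd $\sigma$.

Up to small errors, an equation $h'=uhv$ in $K$ arises by pushing a power of $a_2$ through the syllables of $h$. The next lemma makes this precise.

\begin{lemma} \label{lem-step}
For every $N \ge 2$ there is $M=\exp^{\Oh(1)}(N)$ with the following property. Let $u,v \in K \setminus F$ have length at most $N$. Assume that $h$ and $h'=uhv$ lie in $F$, and let $y$ be a row for $h$. Then there are a row $y'$ for $h'$ and a map $x \colon 2\Z \to \Z$ such that:
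\begin{enumerate}[(i)]
\item If $y(\sigma)=0$ then $x(\sigma)=0$. The quotient of any two non-zero values of $x$ has the form $2^k$ with $k \in \Z$.
\item For even $\sigma$ we have $|y'(\sigma)-2^{x(\sigma)}y(\sigma)| \le M$. If $|x(\sigma)|>M$, then $y'(\sigma)=2^{x(\sigma)}y(\sigma)$.
\item For odd $\sigma$ we have $|y'(\sigma)-y(\sigma)| \le M$ and
\[
|\lambda(x(\sigma-1))-\lambda(x(\sigma+1))-y(\sigma)| \le M .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call a number \emph{small} if its absolute value is at most $\exp^{\Oh(1)}(N)$, and call a group element small if its length is small. In the Bass--Serre tree of $K$, let $\beta$ be the geodesic from $\varepsilon$ to $u\varepsilon$, and let $\beta'$ be the geodesic from $uh\varepsilon$ to $uhv\varepsilon=h'\varepsilon$, with the end edges included. By Lemma~\ref{lem-K}(a), the edges of $\beta$ have the form $g\varepsilon$ and those of $\beta'$ have the form $uhg'\varepsilon$, where $g$ and $g'$ are small.

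Suppose first that $\beta$ and $\beta'$ share an edge. Then $h \in u^{-1}g\langle a_2\rangle g'^{-1}$ with $g,g'$ small. By Lemma~\ref{lem-K}(c), $h$ is small in $F$, and then so is $h'$. We take $x=0$ and any row $y'$ for $h'$.

Otherwise, consider the shortest path from $\beta$ to $\beta'$, and let $r+1 \ge 1$ be the number of its vertices. The geodesics from $u\varepsilon$ to $uh\varepsilon$ and from $\varepsilon$ to $h'\varepsilon$ both consist of edges of $\beta$, then this path, and then edges of $\beta'$. This yields factorizations
\[
h=p\, s_0 \cdots s_r\, q, \qquad h'=p' s'_0 \cdots s'_r\, q',
\]
where $s_i$ and $s'_i$ are the syllables that belong to the $i$-th vertex of the path. The edges $up\varepsilon$ and $p'\varepsilon$ lie in $\beta$, and the edges $uhq^{-1}\varepsilon$ and $h'q'^{-1}\varepsilon$ lie in $\beta'$. So $p,p',q,q'$ are small in $F$ by Lemma~\ref{lem-K}(c). We choose $y'$ such that $s'_i$ has the same column as $s_i$.

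For $0 \le i \le r+1$ let $\gamma_i=(p's'_0\cdots s'_{i-1})^{-1} u p s_0 \cdots s_{i-1}$. Then
\begin{equation} \label{eq-push}
\gamma_i s_i=s'_i \gamma_{i+1},
\end{equation}
and all four elements lie in the same group $B_1$ or $B_2$. The elements $\gamma_0=p'^{-1}up$ and $\gamma_{r+1}=q'v^{-1}q^{-1}$ are small, so Lemma~\ref{lem-K}(b) applies to them. For $1 \le i \le r$ we have $\gamma_i=a_2^{x_i}$ with $x_i \in \Z$. No $\gamma_i$ belongs to $F$, because $u \notin F$.

Let $\sigma$ be the column of $s_i$, and write $\gamma_i=(\rho,\mu)$ and $\gamma_{i+1}=(\rho',\mu')$ in the group that contains $s_i$.

\medskip\noindent
{\em Case 1:} $\sigma$ is even. In $B_1$, equation \eqref{eq-push} says that $\mu=\mu'$ and $y'(\sigma)=2^\mu y(\sigma)+\rho-\rho'$. We put $x(\sigma)=\mu$. If $0<i<r$, then $\rho=\rho'=0$ and $x(\sigma)=x_i=x_{i+1}$. Otherwise $\rho$, $\rho'$ and $\mu$ are small. This proves (ii) for $\sigma$. On all even columns that do not carry one of the $s_i$ we put $x=0$.

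\medskip\noindent
{\em Case 2:} $\sigma$ is odd. In $B_2$, equation \eqref{eq-push} says that $y'(\sigma)=y(\sigma)+\mu-\mu'$ and $\rho=2^{y'(\sigma)}\rho'$. Here $\mu,\mu'$ are small, and $\rho,\rho' \ne 0$ since $\gamma_i,\gamma_{i+1} \notin F$. If $i>0$ then $\rho=x_i=x(\sigma-1)$. If $i=0$ then $\log|\rho|$ is small and $x(\sigma-1)=0$. The analogous statement holds for $\rho'$ and $x(\sigma+1)$. Taking logarithms proves (iii) for $\sigma$.

\medskip\noindent
The two cases also give (i). On every remaining column $\sigma$, the numbers $y(\sigma)$ and $y'(\sigma)$ are small, and for odd $\sigma$ so are $x(\sigma \pm 1)$. Hence (ii) and (iii) hold there as well.
\end{proof}

By symmetry, the lemma holds for $K'$ with the roles of even and odd columns exchanged.

\subsection{Long sequences of cancellations}

A single cancellation can add two exponentials to the size of a row. We now show that this cannot happen often.

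\begin{proposition} \label{prop-band}
Let $2 \le n \le N$ and $m \le n$. For $1 \le j \le m$ let $u_j,v_j$ be elements of length at most $N$, which lie in $K \setminus F$ for even $j$ and in $K' \setminus F$ for odd $j$, or vice versa. Let $h_0=1$ and $h_j=u_j h_{j-1} v_j$. If every $h_j$ lies in $F$ and has at most $n$ syllables, then $|h_j|_F \le \exp^{\Oh(\log^2 n)}(N)$ for all $j$.
\end{proposition}

\begin{proof}
By symmetry we may assume that $K$ belongs to the even indices. All congruences below are modulo $2$. Take $M \ge N$ from Lemma~\ref{lem-step}. Starting with $y_0=0$, the lemma provides a row $y_j$ for $h_j$ and a map $x_j$, defined on the columns $\sigma \equiv j$, that relates $y_{j-1}$ to $y_j$. Let $Y_j=\max_\sigma |y_j(\sigma)|$ and $X_j=\max_\sigma |x_j(\sigma)|$.

In the second inequality of (iii), the left-hand side is non-zero for at most $2n$ columns. By summation we get, for $\tau \equiv j+1$,
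\begin{equation} \label{eq-prefix}
\Bigl|\lambda(x_{j+1}(\tau))+\sum_{\sigma<\tau,\ \sigma\equiv j} y_j(\sigma)\Bigr| \le 2nM .
\end{equation}
Together with (ii) and (iii), this gives
\begin{equation} \label{eq-upper}
\lambda(X_{j+1}) \le nY_j+2nM \quad\text{and}\quad Y_{j+1} \le 2^{X_{j+1}}Y_j+M .
\end{equation}
If $Y_j \le (10+j)M$ for all $j$, we are done. Otherwise let $j_0$ be the first index where this fails. By \eqref{eq-upper}, each step adds only a bounded number of exponentials. It therefore suffices to prove that $m-j_0=\Oh(\log^2 n)$. We may assume that $m \ge j_0+3$.

\medskip\noindent
{\em Step 1: the rows keep growing.} We claim that for $j \ge j_0$ we have $Y_j \ge 10M$, and that $Y_j$ is attained in a column $\sigma \equiv j$. For $j_0$ this holds because the other columns change by at most $M$.

Assume the claim for some $j<m$. By (iii), one of the numbers $\lambda(x_{j+1}(\sigma\pm1))$ is at least $Y_j-M$. Hence
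\begin{equation} \label{eq-lower}
X_{j+1} \ge 2^{Y_j/2} > M .
\end{equation}
Let $X_{j+1}$ be attained in the column $\tau$. Then $y_{j+1}(\tau)=2^{x_{j+1}(\tau)}y_j(\tau)$, and both $y$-values are non-zero integers. If $x_{j+1}(\tau)$ were negative, we would get $|y_j(\tau)| \ge 2^{X_{j+1}}>Y_j$. So it is positive, and $Y_{j+1} \ge 2^{X_{j+1}}>Y_j+M$. This proves the claim for $j+1$. By (i) we also see that $x_j \ge 0$ for all $j>j_0$.

\medskip\noindent
{\em Step 2: high and low columns.} Define thresholds $T_j>M$ by
\[
T_{j_0+1}=X_{j_0+1}, \qquad \log T_{j+1}=3\cdot 2^{T_j-2}.
\]
For $j>j_0$, a column $\sigma \equiv j$ is \emph{high} in row $j$ if $x_j(\sigma) \ge T_j$, and \emph{low} if $x_j(\sigma) \le T_j/2$. We show by induction that every column $\sigma \equiv j$ is high or low, that some column is high, and that $T_j \ge 16 \log Y_{j-1}$. For $j=j_0+1$ this follows from (i) and \eqref{eq-lower}.

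Assume these statements for some $j<m$. Write $T=T_j$ and $Y=Y_{j-1}$, so that $10n \le 10M \le Y$ and $Y^2 \le 2^{T/8}$. For $\tau \equiv j+1$ let
\[
S_j(\tau) = -\sum_{\sigma<\tau \text{ high}} y_j(\sigma) = -\sum_{\sigma<\tau \text{ high}} y_{j-1}(\sigma)\, 2^{x_j(\sigma)},
\]
where the sums range over high columns of row $j$. This is an integer multiple of $2^T$. A low column satisfies $|y_j(\sigma)| \le 2^{T/2}Y+M$. So \eqref{eq-prefix} yields
\begin{equation} \label{eq-approx}
|\lambda(x_{j+1}(\tau))-S_j(\tau)| \le n2^{T/2}Y+3nM \le 2^{T/2}Y^2 \le 2^{T-2}.
\end{equation}
It follows that $S_j(\tau) \ge 0$, that $\tau$ is low in row $j+1$ if $S_j(\tau)=0$, and that $\tau$ is high otherwise. Let $\ell_j$ be the leftmost high column of row $j$. Then $S_j(\ell_j+1)=-y_j(\ell_j) \ne 0$. So row $j+1$ has a high column, and
\begin{equation} \label{eq-foot}
\ell_{j+1}=\ell_j+1, \qquad y_j(\ell_j)<0 .
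\end{equation}
Finally, \eqref{eq-upper} gives $16\log Y_j \le 32X_j \le 2^{5+Y^2} \le T_{j+1}$. This completes the induction.

\medskip\noindent
{\em Step 3: twins.} Two different high columns of row $j$ are \emph{twins} if $x_j$ has the same value on them. For $j_0<j<m$ we claim:
\begin{itemize}
\item[$(*)$] Let $\tau<\tau'$ be twins in row $j+1$, or both low in row $j+1$. Then every high column of row $j$ between $\tau$ and $\tau'$ has a twin between $\tau$ and $\tau'$.
\end{itemize}
In both cases \eqref{eq-approx} gives $S_j(\tau)=S_j(\tau')$. Thus $\sum_v C_v2^v=0$, where $C_v$ is the sum of $y_{j-1}(\sigma)$ over the high columns $\sigma$ between $\tau$ and $\tau'$ with $x_j(\sigma)=v$. We have $|C_v| \le nY<2^T$. By (i), two different values $v \ge T$ differ by at least $T$. Looking at the least $v$ with $C_v \ne 0$ modulo $2^{v+T}$ shows that all $C_v$ vanish. Since $y_{j-1}(\sigma) \ne 0$ on high columns, $(*)$ follows.

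\medskip\noindent
{\em Step 4: a potential.} Let $t=\ell_{m-1}$ and $j_0<j<m$. We claim that $y_j(\sigma)<0$ for every high column $\sigma \le t$ of row $j$. By \eqref{eq-foot}, there is an $i$ with $j \le i<m$ and $\sigma=\ell_i$, so $y_i(\sigma)<0$. We have $|y_j(\sigma)| \ge 2^{T_j}>nM$. Each later step multiplies this entry by a factor of at least $1$ and changes the result by at most $M$. So the entry keeps its sign, which proves the claim. In particular $S_j(\tau)>0$ for $\ell_j<\tau \le t+1$.

For $j_0+1<j<m$ let $b_j$ be the first low column of row $j$ to the right of $\ell_j$, and let $d_j=b_j-t$. We have just shown that $d_j \ge 2$. The high columns of row $j$ lie in the support of $y_{j-1}$, so any two of them have distance less than $n$. Since $\ell_j \le t$, we obtain
\begin{equation} \label{eq-range}
2 \le d_j \le n+1 .
\end{equation}

\noindent
{\em Step 5: the potential shrinks.} Let $j_0+\log n+3<j<m$. We show that there is an $i$ with $j-\log n-2 \le i<j$ and $d_i \le \frac34 d_j$. By \eqref{eq-range} this can be iterated only $\Oh(\log n)$ times, so it implies $m-j_0=\Oh(\log^2 n)$.

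Let $d=d_j$ and $\theta=t+\frac34 d$. We look for an $i$ with $b_i \le \theta$. If $b_{j-1} \le \theta$, we are done. Otherwise all columns $\sigma \equiv j-1$ in $[\ell_{j-1},\theta]$ are high in row $j-1$. Since $\ell_{j-1} \le t-1$, there are more than $\frac38 d$ of them. Apply $(*)$ to $b_j$ and a low column far to the left. It shows that each of these high columns has a twin to the left of $b_j$. At most $\frac18 d+\frac12 \le \frac38 d$ columns $\sigma \equiv j-1$ lie strictly between $\theta$ and $b_j$. By the pigeonhole principle, row $j-1$ has twins $\sigma<\sigma' \le \theta$.

Now suppose that some row $k$ has twins $\sigma<\sigma' \le \theta$. Choose a column $\tau \equiv k-1$ between them, at distance at most $1$ from their midpoint. If $\tau$ is low in row $k-1$, then $b_{k-1} \le \tau \le \theta$ because $\ell_{k-1}<\ell_k \le \sigma<\tau$, and we are done. If $\tau$ is high, then by $(*)$ it has a twin $\tau'$ strictly between $\sigma$ and $\sigma'$, and $|\tau-\tau'| \le (\sigma'-\sigma)/2$. We then repeat the argument in row $k-1$. The distance between twins is at least $2$ and less than $n$, so we find a low column after at most $\log n$ repetitions.
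\end{proof}

\subsection{Proof of Theorem~\ref{thm-dist}}

Let the \emph{width} of $g \in K$ be the least number of elements of $B_1 \cup B_2$ with product $g$, and define it analogously in $K'$. The width is subadditive. For $h \in F$, both definitions give the number of syllables.

Let $w$ be a word of length $n \ge 2$, and split it recursively into halves. For every resulting factor $w'$ we construct a reduced form in $K *_F K'$ whose factors have total width at most $|w'|$. We measure the lengths of these factors in $K$ or $K'$, or in $F$ if the reduced form is a single element of $F$. A letter is its own reduced form.

Suppose that the two halves have reduced forms $u_p \cdots u_1$ and $v_1 \cdots v_q$ with factors of length at most $N$, where $N \ge n$. If one of them is an element of $F$, we multiply it into the adjacent factor. Otherwise, if $u_1$ and $v_1$ do not lie in the same group $K$ or $K'$, we concatenate. In the remaining case let $h_0=1$ and $h_j=u_jh_{j-1}v_j$, and take $m \le \min(p,q)$ maximal with $h_0,\ldots,h_m \in F$. The product equals
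\[
u_p \cdots u_{m+2}\,(u_{m+1}h_mv_{m+1})\,v_{m+2}\cdots v_q,
\]
where non-existing factors are omitted. This is a reduced form, and the total width has not increased. Every $h_j$ has width at most $n$. So Proposition~\ref{prop-band} bounds the lengths of the $h_j$ and of the new factor by $\exp^{\Oh(\log^2 n)}(N)$.

After $\lceil \log n\rceil$ levels, all lengths are at most $\tow(\Oh(\log^3 n))$. If $w$ represents $h \in F$, then the final reduced form is $h$ itself. This proves the first statement.

If $w=1$ in $H$, we have transformed $w$ into the empty word using at most $n^2$ equations $u_jh_{j-1}v_j=h_j$. These hold in $K$ or $K'$ and have length at most $\tow(\Oh(\log^3 n))$. The second statement now follows from Lemma~\ref{lem-K}(d). \qed

\section{Complexity of the word problem}

We can now turn to the parallel algorithm.

\begin{theorem} \label{thm-wp}
The word problem for Higman's group belongs to uniform $\TC^4$. In particular, it belongs to $\NC^5$ and to $\mathsf{DSPACE}(\log^5 n)$.
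\end{theorem}

Fix an input word $w$ of length $n \ge 2$. Its prefixes are squares of $X$. We associate with $w$ a path $\omega$ of length $4n$ that starts in the vertex $B_1$. For each letter, $\omega$ passes through vertices of the types $1,2,3,4,1$. If the letter is $a_i^{\pm1}$ and follows the prefix $g$, then $\omega$ runs along the square $g$ up to the vertex $gB_i$, and continues along the square $ga_i^{\pm1}$. Our aim is to straighten $\omega$ to a geodesic.

\subsection{Forced grids}

Let $c$ and $s$ be crossing hyperplanes. We say that $c$ \emph{forces} the pair $\{c,s\}$ if $\omega$ crosses $c$ on both sides of $s$. The pair is \emph{forced} if $c$ or $s$ forces it. The next lemma uses the growth of edge labels in a grid; labels of this kind were used to study the flats of $X$ in \cite{Mar17}.

\begin{lemma} \label{lem-grid}
There is a number $D=\Oh(\log^3 n)$, depending only on $n$, such that every $D \times D$ grid contains a pair that is not forced.
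\end{lemma}

\begin{proof}
By Theorem~\ref{thm-dist} and symmetry, there is $r=\Oh(\log^3 n)$ such that every factor of $w$ that lies in $\langle a_1,a_3\rangle$ or $\langle a_2,a_4\rangle$ has length less than $\tow(r)$ in this free group. Let $D_0=2r+6$.

We first show that there is no $D_0 \times D_0$ grid in which every pair is forced by its odd hyperplane. Assume there is one. An inner edge of the grid lies in two of its squares, say $g$ and $ga_i^y$, and we give it the label $|y| \ge 1$.

Consider an odd inner edge with hyperplane $c$. Its two squares belong to pairs $\{c,s\}$ and $\{c,s'\}$ with $s<s'$. The path $\omega$ crosses $c$ on the side of $s$ that faces away from $s'$, and also on the side of $s'$ that faces away from $s$. These two edges of $\omega$ lie in squares $g_1,g_2$ that are prefixes of $w$. The path from $g_1$ to $g_2$ in the tree $c$ passes through the two squares of the grid. Hence $a_i^{\pm y}$ is a syllable of $g_1^{-1}g_2 \in F$, and the label is less than $\tow(r)$.

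On the other hand, walking around an inner vertex of type $i$ gives a relation $a_i^x a_{i+1}^y a_i^{x'} a_{i+1}^{y'}=1$ with non-zero exponents. It says that $y'=-y$ and $x=-2^y x'$, so $\max(|x|,|x'|) \ge 2^{|y|}$. Every edge of type $i+1$ has an end of type $i$. So, away from the boundary, every edge with label $k$ meets a perpendicular edge with label at least $2^k$. Starting at the centre, we reach after $r$ or $r+1$ steps an odd inner edge with label at least $\tow(r)$. This is a contradiction. The same argument applies to even hyperplanes.

Now let $D=5D_0$, and assume that all pairs of a $D \times D$ grid are forced. Divide its odd hyperplanes into five consecutive groups of size $D_0$, and take three consecutive groups $E_1,E_2,E_3$ of $D_0$ even hyperplanes. By the above, each odd group contains a hyperplane $c$ that fails to force its pair with some $s \in E_2$.

The even hyperplanes $s$ for which $c$ forces $\{c,s\}$ form an interval of the chain. So for $E=E_1$ or $E=E_3$, every $s \in E$ forces $\{c,s\}$. The same $E$ works for three of the five groups. Between the first and the last of these three hyperplanes $c$ lies a complete odd group. By the interval property for $s$, every $s \in E$ forces its pair with every member of this group. This contradicts the first part of the proof.
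\end{proof}

\subsection{Computing with paths}

A \emph{description} is a sequence $(g_0,i_1,g_1,\ldots,i_k,g_k)$. Here $i_1,\ldots,i_k$ are the edge types along a path in the boundary of a square, and $g_l$ is an element of $B_j$, where $j$ is the type of the $l$-th vertex of this path. Started in a square $g$, it describes the path in $X$ with the edges $gg_0\cdots g_{l-1}\langle a_{i_l}\rangle$ for $1 \le l \le k$.

The \emph{value} of the description is $g_0\cdots g_k \in H$. Its \emph{weight} is the total weight of the $g_l$, which are represented as in Section~\ref{sec-tc}. Descriptions can be reversed and concatenated in $\Oh(1)$ rounds without changing the total weight. The path $\omega$ has a description with value $w$ and weight $n$.

\begin{lemma} \label{lem-compare}
Let $(g_0,i_1,g_1,\ldots)$ and $(g'_0,i_1,g'_1,\ldots)$ be descriptions that start in the same square and vertex and have the same first $k \ge 1$ edge types. In $\Oh(1)$ rounds one can decide whether their first $k$ edges coincide. If they do, one can compute a sum $z$ with $g_0\cdots g_{k-1}=g'_0\cdots g'_{k-1}a_{i_k}^z$, whose weight is at most the total weight of these $2k$ elements.
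\end{lemma}

\begin{proof}
Let $i_0=i_1$ and $z_0=0$. The edges coincide if and only if there are integers $z_1,\ldots,z_k$ with $a_{i_l}^{z_l}g_l=g'_l a_{i_{l+1}}^{z_{l+1}}$ for $0 \le l<k$. Write $g_l=(r,m)$ and $g'_l=(r',m')$. Depending on the roles of $a_{i_l}$ and $a_{i_{l+1}}$ in the vertex group, the equation implies
\[
z_{l+1}=\begin{cases}
2^{-m'}(z_l+r-r') & \text{(base, base)},\\
z_l+m-m' & \text{(top, top)},\\
m-m' & \text{(base, top)},\\
2^{-m}r-2^{-m'}r' & \text{(top, base)}.
\end{cases}
\]
In the last case we used that the equation forces $z_l=m'-m$. This is a recurrence of the form \eqref{eq-rec}. We solve it, test whether all $z_l$ are integers, and then verify all equations in parallel. The required sum is $z_k$.
\end{proof}

Consider consecutive edges $e_0,e_1,\ldots,e_k$ of a path, where $e_1,\ldots,e_k$ have the parity opposite to that of $e_0$. The edges $e_1,\ldots,e_k$ then have a common type $i$. Suppose that there is a strip of $k$ squares along $e_1\cdots e_k$ whose first square contains $e_0$. A \emph{slide} replaces $e_0e_1\cdots e_k$ by the path along the other two sides of the strip. We use the same name for this operation applied to the reversed path.

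\begin{lemma} \label{lem-slide}
Given a description and a family of edge-disjoint subpaths of the above form, one can in $\Oh(1)$ rounds test whether all the slides are possible, and if so perform them. The value and the weight do not change.
\end{lemma}

\begin{proof}
Consider one subpath, and let $g_l$ be the element of the description between $e_{l-1}$ and $e_l$. Let $t_l$ be the generator other than $a_i$ of its vertex group. The strip exists if and only if there are integers $y_l,z_l$ with $z_0=0$ and
\[
a_i^{z_{l-1}}g_l=t_l^{y_l}a_i^{z_l} \qquad (1 \le l \le k).
\]
Let $g_l=(r,m)$. If $a_i$ is the base generator, the equation means $y_l=m$ and $z_l=2^{-m}(z_{l-1}+r)$. If $a_i$ is the top generator, it means $y_l=2^{z_{l-1}}r$ and $z_l=z_{l-1}+m$. We compute the $z_l$ by \eqref{eq-rec} and test whether they are integers. Then we do the same for the $y_l$.

We have $g_1\cdots g_k=t_1^{y_1}\cdots t_k^{y_k}a_i^{z_k}$. The new subpath consists of $k$ edges of type $i+2$, followed by one edge with the parity of $e_0$. Its inner vertices receive the elements $t_2^{y_2},\ldots,t_k^{y_k},1$. The element at its first vertex is multiplied on the right by $t_1^{y_1}$, and the element at its last vertex is multiplied on the left by $a_i^{z_k}$. Every term of $g_1,\ldots,g_k$ reappears exactly once in $y_1,\ldots,y_k,z_k$, so the weight is unchanged. Two of the subpaths can only meet in an end vertex, where they multiply from different sides.
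\end{proof}

The \emph{shape} of a path is the sequence of the parities of its edges. Between two given vertices there is at most one geodesic of each shape.

\begin{lemma} \label{lem-reshape}
There is a procedure that receives a description of a geodesic $P$ and a rearrangement of its shape, and runs for $\Oh(D)$ rounds. It either fails, or returns a description of a geodesic $P'$ of the new shape with the same ends, value and weight. It does not fail if $P'$ exists and all pairs of hyperplanes that $P$ and $P'$ cross in different orders are forced.
\end{lemma}

\begin{proof}
Let $P$ have $p$ odd and $q$ even edges. We encode a shape by the non-decreasing function $f$, where $f(l)$ is the number of even edges before the $l$-th odd edge. For $l>p$ we put $f(l)=q$. Let $f$ and $f'$ be the old and the new shape, and let $f^+=\max(f,f')$.

We first pass from $f$ to $f^+$ by repeating the following two updates of the current shape $\varphi$, each applied to all $l \le p$ at once:
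\[
\varphi(l) \leftarrow \min(\varphi(l)+1,f^+(l)), \qquad \varphi(l) \leftarrow \min(\varphi(l+1),f^+(l)).
\]
The first update moves each even edge across a final part of the run of odd edges before it. The second moves each odd edge across an initial part of the run of even edges after it. So each update is a family of edge-disjoint slides. We perform $D$ repetitions. Then we pass from $f^+$ to $f'$ in the same way, working on the reversed path. The procedure fails if a slide is impossible or one of the two targets is not reached.

Assume the hypothesis of the last statement. Every intermediate shape lies pointwise between $f$ and $f'$. So it differs from $P$ only in the order of crossing hyperplanes, and all slides are possible by Section~\ref{sec-complex}. By induction, the shape after $k$ repetitions is $l \mapsto \min(f(l+k)+k,f^+(l))$.

Suppose that $f^+$ is not reached. Then $f(l+D)+D<f^+(l)$ for some $l$, and hence $l+D \le p$. For all $l \le l'<l+D$ and $f(l+D)<k \le f(l+D)+D$ we get $f(l')<k \le f'(l')$. So $P$ and $P'$ cross the $l'$-th odd and the $k$-th even hyperplane in different orders. This is a $D \times D$ grid of forced pairs, contrary to Lemma~\ref{lem-grid}. The passage from $f^+$ to $f'$ is symmetric.
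\end{proof}

\subsection{Proof of Theorem~\ref{thm-wp}}

Call a path \emph{faithful} if the following holds for each of its edges $e$. If $c$ is the hyperplane of $e$, and $s$ crosses $c$ such that $\{c,s\}$ is not forced, then $\omega$ crosses $c$ on the side of $s$ that contains $e$. Every subpath of $\omega$ is faithful.

We cut the description of $\omega$ into single edges and combine them along a balanced binary tree. For each node we compute a description of a faithful geodesic. It has the same ends and value as the corresponding piece of $\omega$, and at most the same weight.

\medskip\noindent
{\em Merging two geodesics.} Let $P$ be the reverse of the geodesic for the left child, and let $Q$ be the geodesic for the right child. Their descriptions start in the same square and vertex. We make one attempt for every pair $(p,q)$ such that both paths have at least $p$ odd and $q$ even edges. All attempts run in parallel.

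In each of the two paths, mark the first $p$ odd and the first $q$ even edges. The target shape for $Q$ lists its marked edges and then its unmarked edges, both in their original order. The target shape for $P$ starts with the same $p+q$ parities as the target for $Q$, and continues with the unmarked edges of $P$ in their original order.

We apply Lemma~\ref{lem-reshape} to obtain geodesics $P'$ and $Q'$ with these shapes. Using Lemma~\ref{lem-compare}, we test whether their first $k=p+q$ edges coincide. If all of this succeeds, we delete these edges and concatenate the reverse of the rest of $P'$ with the rest of $Q'$. In the notation of Lemma~\ref{lem-compare}, the element at the junction is $g_k^{-1}a_{i_k}^{-z}g'_k$, or $g_0^{-1}g'_0$ if $k=0$. The result has the right value, and the weight has not increased. We keep a successful attempt with maximal $p+q$.

\medskip\noindent
{\em Correctness.} Let $\mathcal{C}$ be the set of hyperplanes crossed by both $P$ and $Q$. Consider the attempt in which $p$ and $q$ are the numbers of odd and even members of $\mathcal{C}$. Any other successful attempt has a smaller value of $p+q$, because common edges of $P'$ and $Q'$ cross members of $\mathcal{C}$. So it suffices to show that this attempt succeeds and yields a faithful geodesic.

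The set $\mathcal{C}$ is downward closed in the orders of both paths, and the two orders agree on it. Hence the marked edges are those that cross $\mathcal{C}$, and both target shapes are linear extensions. Thus $P'$ and $Q'$ exist. They first cross $\mathcal{C}$ in the same order, so their first $p+q$ edges coincide. The concatenated path crosses no hyperplane twice and is therefore geodesic.

Let $\{c,s\}$ be a pair that $P$ and $P'$ cross in different orders, where $c$ comes first in $P'$. Then $c$ and $s$ cross, and $c \in \mathcal{C}$. The path $P$ crosses $c$ after $s$. The path $Q$ either crosses $c$ before $s$ or does not cross $s$ at all. So $P$ and $Q$ cross $c$ on different sides of $s$. If the pair were not forced, faithfulness would show that $\omega$ crosses $c$ on both sides of $s$, which is a contradiction. Hence the pair is forced.

Similarly, if $Q$ and $Q'$ cross a pair in different orders, then it consists of some $c \in \mathcal{C}$ and some $s \notin \mathcal{C}$. The path $Q$ crosses $c$ after $s$, and $P$ does not cross $s$. So this pair is forced as well.

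By Lemma~\ref{lem-reshape}, the attempt succeeds. Moreover, for a pair $\{c,s\}$ that is not forced, the passage from $P$ to $P'$ or from $Q$ to $Q'$ does not change the side of $s$ on which $c$ is crossed. Hence the result is faithful.

At the root we obtain a description of a geodesic with value $w$. We have $w=1$ in $H$ if and only if it has no edges and its only element $(r,m)$ is $(0,0)$. This is decided by Lemma~\ref{lem-arith}.

\medskip\noindent
{\em Complexity.} There are $\Oh(\log n)$ levels with $\Oh(D)$ rounds each, so there are $\Oh(\log^4 n)$ rounds in total. Every description has at most $4n$ edges and weight at most $n$, and every auxiliary sum has weight $\Oh(n)$. There are $\Oh(n^2)$ attempts per node. So each round creates polynomially many exponents, and the pool stays of polynomial size.

Every new exponent is an old exponent plus a sum of weight $\Oh(n)$. Hence all exponents have weight $\Oh(n \log^4 n)$, and some $b=\Oh(\log n)$ meets the requirements of Section~\ref{sec-tc}. Each round is therefore computed by a uniform $\TC^0$ circuit, and the total depth is $\Oh(\log^4 n)$. \qed

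\section{Conclusion}

We have shown that the word problem for Higman's group is in $\TC^4$, and that its Dehn function is bounded by a tower of polylogarithmic height. Several questions remain open.
\begin{itemize}
\item Can the height $\Oh(\log^3 n)$ in Theorem~\ref{thm-dist} be lowered to $\Oh(\log n)$? Our algorithm would then run in $\TC^2$.
\item Is the word problem for $H$ in $\TC^1$, as it is for the Baumslag group, or even in logspace?
\item Does Theorem~\ref{thm-wp} extend to all triangle-free directed graphs, with one generator for each vertex and a relation $bab^{-1}=a^2$ for each edge $(a,b)$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Cai92} J.-Y. Cai. Parallel computation over hyperbolic groups. In \emph{Proceedings of STOC 1992}, pages 106--115. ACM, 1992.

\bibitem{DLU12} V. Diekert, J. Laun, and A. Ushakov. Efficient algorithms for highly compressed data: the word problem in Higman's group is in P. \emph{Internat. J. Algebra Comput.}, 22(8), 2012. arXiv:1103.1232.

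\bibitem{Hig51} G. Higman. A finitely generated infinite simple group. \emph{J. London Math. Soc.}, 26:61--64, 1951.

\bibitem{Lau14} J. Laun. Efficient algorithms for highly compressed data: the word problem in generalized Higman groups is in P. \emph{Theory Comput. Syst.}, 55(4):742--770, 2014.

\bibitem{LiZa77} R. J. Lipton and Y. Zalcstein. Word problems solvable in logspace. \emph{J. ACM}, 24(3):522--526, 1977.

\bibitem{Loh05} M. Lohrey. Decidability and complexity in automatic monoids. \emph{Internat. J. Found. Comput. Sci.}, 16(4):707--722, 2005.

\bibitem{Mar17} A. Martin. On the cubical geometry of Higman's group. \emph{Duke Math. J.}, 166(4):707--738, 2017.

\bibitem{MW21} C. Mattes and A. Wei{\ss}. Parallel algorithms for power circuits and the word problem of the Baumslag group. arXiv:2102.09921, 2021.

\bibitem{MW22} C. Mattes and A. Wei{\ss}. Improved parallel algorithms for Baumslag groups. arXiv:2206.06181, 2022.

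\bibitem{MUW11} A. Myasnikov, A. Ushakov, and D. W. Won. The word problem in the Baumslag group with a non-elementary Dehn function is polynomial time decidable. \emph{J. Algebra}, 345:324--342, 2011.

\bibitem{Pla04} A. N. Platonov. An isoparametric function of the Baumslag--Gersten group. \emph{Moscow Univ. Math. Bull.}, 59(3):12--17, 2004.

\bibitem{Sag95} M. Sageev. Ends of group pairs and non-positively curved cube complexes. \emph{Proc. London Math. Soc.}, 71(3):585--617, 1995.

\bibitem{Ser80} J.-P. Serre. \emph{Trees}. Springer, 1980.

\bibitem{Vol99} H. Vollmer. \emph{Introduction to Circuit Complexity}. Springer, 1999.

\end{thebibliography}

\end{document}
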